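\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\MM}{\mathcal Q}
\newcommand{\MD}{\mathcal Q^D}
\newcommand{\ML}{\mathcal Q^L}
\newcommand{\Mbar}{\overline{\mathcal Q}}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\LX}{\mathcal LX}
\newcommand{\tG}{\widetilde G}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\ul}{{\underline\lambda}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\DD}{\mathbb D}
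\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{H}

\title[Small Laumon resolutions]{Small Laumon resolutions and the intersection cohomology of arcs on GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let a connected reductive group $G$ act on a vector space $V$, and put $X=V\git G$. A map from a curve to the free part of the quotient can degenerate to a map into the stack $[V/G]$, or to a map into the singular variety $X$. (Both targets are twisted by a torus, see \S\ref{notations}.) This gives two spaces $\ML$, $\MD$ and a proper map $\pi:\ML\to\MD$. For a suitable $V$ the variety $X$ is the affine closure of $SL_n/U$, and the two spaces consist of Laumon's quasiflags \cite{Lau} and Drinfeld's quasimaps. In that case Kuznetsov \cite{Kuz} proved Drinfeld's conjecture that $\pi$ is small, and deduced the stalks of the $IC$ sheaf of $\MD$.

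The singularities of $\MD$ are those of the arc space of $X$. The intersection cohomology of arc spaces has since been computed for the affine closures of $G/U$ and its parabolic analogues \cite{FFKM}, \cite{BFGM}, for toric varieties and $L$-monoids \cite{BNS}, and for a large class of other spherical varieties \cite{SW}. All these computations use an open orbit of a Borel subgroup. For a general pair $(G,V)$ the map $\pi$ was considered by Hilburn, Kamnitzer and Weekes \cite{HKW}, who identified its central fiber with a generalized affine Springer fiber. We know of no earlier smallness theorem, or formula for $IC$, in that generality.

In this paper we find exactly when $\pi$ is small. For a coweight $\lambda$ of $G$ put
\begin{equation}\label{Delta}
\Delta(\lambda)=\frac12\sum_{\chi}|\langle\chi,\lambda\rangle|-\sum_{\alpha>0}|\langle\alpha,\lambda\rangle|,
\end{equation}
where $\chi$ runs over the weights of $V$, with multiplicities, and $\alpha$ over the positive roots. This is the dimension of a monopole operator in three-dimensional gauge theory \cite{GW}, \cite{CHZ}, \cite{Nak}. We prove that \emph{$\pi$ is small if and only if $\Delta(\lambda)>1$ for all $\lambda\ne0$}. It is semismall if and only if $\Delta(\lambda)\ge1$ for all $\lambda\ne0$, that is, if and only if the theory is ``good'' in the sense of Gaiotto and Witten. For a simple group $G$, only finitely many representations without trivial summands fail the strict inequality.

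When $\pi$ is small and arcs of $X$ lift to $V$, the $IC$ stalks of the arc space of $X$ are the cohomology of generalized affine Springer fibers (Theorem~\ref{arcs}). The $IC$ function of Bouthier, Ng\^o and Sakellaridis is then an orbital integral. For quivers we remove all hypotheses, and obtain the $IC$ stalks of the arc space of \emph{every} moduli space of quiver representations (Theorems~\ref{quiver} and~\ref{allquivers}). The same applies to moduli of vector bundles on a curve, where the stalk is the cohomology of the variety of semistable reductions. Kuznetsov's stalks are pure and of Tate type. In contrast, the cohomology of every projective variety is a direct summand of one of our stalks.

The fibers of $\pi$ are therefore too complicated to be estimated one by one, as they are in \cite{Kuz}. We study the fiber square of $\pi$ instead. It is a global form of the space of triples of Braverman, Finkelberg and Nakajima \cite{BFN}, and $\Delta$ enters its dimension just as it enters their proof of the monopole formula. To pass from curves to arcs we adapt the gluing argument of \cite[\S2]{BNS}, with equivariant vector fields on $V$ in place of a generically transitive group.

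\section{The space of maps into a GIT quotient}

\subsection{Notations}\label{notations}

The ground field $k$ is algebraically closed, $O=k[[t]]$, $K=k((t))$, and $C$ is a smooth connected projective curve of any genus. We write $\QQ$ for the constant sheaf, understood as a Hodge module if $k=\CC$ and $\ell$-adically otherwise. Following \cite{BNS}, $IC_Z$ is the direct sum of the intersection complexes of the irreducible components of $Z$, each placed generically in degree $0$.

Fix an exact sequence $1\to G\to\tG\to S\to1$ of connected reductive groups with $S$ a torus, and a representation $V$ of $\tG$. Let $\tg$ be the Lie algebra of $\tG$, and let $p:V\to X=\Spec k[V]^G$ be the quotient map. The function $\Delta$ is always taken on the coweights of $G$. Fix an $S$-stable open subset $X^\circ\subset X$, put $V^\circ=p^{-1}(X^\circ)$, and assume:
\begin{itemize}
\item[(A)] $V^\circ\to X^\circ$ is a $G$-torsor, and $V\setminus V^\circ$ has codimension at least $2$ in $V$.
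\end{itemize}
Our target is $M=[V^\circ/\tG]=[X^\circ/S]$. There are two basic cases.
\begin{enumerate}
\item $G$ is the commutator subgroup of $\tG$, and $V^\circ$ is the stable locus of a character, with free action of $\tG$. Then $M$ is a smooth variety and $k[X]$ is its Cox ring.
\item $\tG=G\times\Gm$, where $\Gm$ dilates $V$. We will use this case to study arcs.
\end{enumerate}

\subsection{Drinfeld's compactification}

A \emph{quasimap} is a map $b:C\to[X/S]$ such that $U_b=b^{-1}(M)$ is nonempty. Quasimaps form an algebraic stack locally of finite type.

For a $\tG$-module $E$ let $\Cov(E)=(k[V]\otimes E)^G$ be the module of $G$-equivariant polynomial maps $V\to E$. It is a coherent sheaf on $[X/S]$. By (A), the natural map $p^*\Cov(E)\to\mathcal O_V\otimes E$ is an isomorphism over $V^\circ$. The action of $\tg$ on $V$ defines a sheaf
\[
\TT=\Coker\bigl(\Cov(\tg)\to\Cov(V)\bigr).
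\]
In case (1) it extends the tangent bundle of $M$.

\begin{defn}
A quasimap $b$ is \emph{free} if $\HH^1(C,b^*\TT(-x))=0$ for all $x\in C$. We denote by $\MD$ the stack of free quasimaps, by $\MM\subset\MD$ the open substack where $U_b=C$, and by $\Mbar$ the closure of $\MM$ in $\MD$.
\end{defn}

Freeness is an open condition. Indeed, on a family of curves the first direct image of any coherent sheaf commutes with base change, and the point $x$ runs over a proper curve.

\begin{remark}
If $M$ is a projective variety, the quasimaps of a given degree compactify the space of maps. Without freeness even the space of maps can be singular, for reasons unrelated to $X$. For flag varieties and $C=\PP^1$ all quasimaps are free (see \S\ref{applications}).
\end{remark}

\subsection{Laumon's compactification}

A map $C\to[V/\tG]$ is a pair $y=(P,s)$, where $P$ is a $\tG$-torsor and $s\in\HH^0(C,V_P)$. Let $\pi(y)$ be its composition with $[V/\tG]\to[X/S]$.

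\begin{defn}
$\ML$ is the stack of pairs $y=(P,s)$ such that $\pi(y)\in\MD$.
\end{defn}

If $b=\pi(y)$, then evaluation of covariants on $s$ gives a map
\begin{equation}\label{ev}
b^*\Cov(E)\to E_P,
\end{equation}
which is an isomorphism over $U_b$.

\subsection{The map from $\ML$ to $\MD$}

Over $U_b$ a quasimap $b$ has a unique lift to $[V/\tG]$, up to unique isomorphism. So $\pi$ is representable, and it is an isomorphism over $\MM$.

\begin{pro}\label{proper}
The map $\pi:\ML\to\MD$ is proper.
\end{pro}

\begin{proof}
Let $b$ vary in a family of finite type. Choose a faithful $\tG$-module $E$ and a point $x_0\in C$. For some $n$ all the sheaves $b^*\Cov(E)(nx_0)$ and $b^*\Cov(E^*)(nx_0)$ are generated by global sections. Let $(P,s)$ be a lift of $b$. By \eqref{ev}, the bundles $E_P(nx_0)$ and $E_P^*(nx_0)$ are generically generated by global sections. So the Harder--Narasimhan slopes of $E_P$ lie in $[-n,n]$, and the bundles $E_P$ form a bounded family. The map $\Bun_{\tG}\to\Bun_{GL(E)}$ is of finite type, hence so is $\pi$.

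We check the valuative criterion as in \cite{CKM}. Let $b$ be a quasimap over a discrete valuation ring $R$, lifted over the generic point of $\Spec R$. Together with the canonical lift over $b^{-1}(M)$, this defines $(P,s)$ outside finitely many closed points of the regular surface $C_R$. The torsor $P$ extends to $C_R$ by \cite[Th.~6.13]{CS}. Sections of affine $C_R$-schemes extend uniquely across these points. Hence the extension of $P$ is unique, and both $s$ and the isomorphism $\pi(P,s)\cong b$ extend uniquely.
\end{proof}

An arc $a\in X(O)$ is \emph{nondegenerate} if its generic point lies in $X^\circ$. All $G$-torsors over $K$ are trivial, so $a=p(v)$ for some $v\in V^\circ(K)$, unique up to $G(K)$. Put
\begin{equation}\label{Springer}
F_a=\{g\in G(K)/G(O)\ |\ g^{-1}v\in V(O)\}.
\end{equation}
This is a closed subset of the affine Grassmannian, and we give it the reduced structure. It parametrizes the lifts of $a$ to $[V/G]$.

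After trivializing its $S$-torsor near $x\in C$, a quasimap $b$ defines a nondegenerate arc $b_x$. By Beauville--Laszlo gluing,
\begin{equation}\label{fiber}
\pi^{-1}(b)_{\rm red}\cong\prod_{x\in C\setminus U_b}F_{b_x}.
\end{equation}

The components of $\ML$ have different dimensions, so we define smallness on each of them. Let $Y$ be a component, and let $\Sigma\subset\pi(Y)$ be an irreducible locally closed substack which is not dense in $\pi(Y)$. Suppose that the fibers of $Y$ over $\Sigma$ have dimension $f$. We call $\pi$ \emph{small} if $\dim\Sigma+2f<\dim Y$ for all such $Y$ and $\Sigma$, and \emph{semismall} if the weak inequality always holds.

\begin{main}
\begin{enumerate}
\item[(a)] The stack $\ML$ is smooth and $\MM$ is dense in it. Thus $\pi:\ML\to\Mbar$ is a resolution of singularities.
\item[(b)] If $\Delta(\lambda)>1$ for all $\lambda\neq0$, then $\pi$ is small. If $\Delta(\lambda)\ge1$ for all $\lambda\ne0$, then $\pi$ is semismall.
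\item[(c)] Suppose that some central cocharacter of $\tG$ has only positive weights on $V$. Then the converses of both statements in {\rm (b)} hold, for every curve $C$.
\end{enumerate}
\end{main}

\section{The fiber square of $\pi$}

\subsection{The stratification of the fiber square}

Let $\ul=(\lambda_1,\dots,\lambda_m)$, $m\ge0$, be a sequence of nonzero dominant coweights of $G$. Let $H_\ul$ be the Hecke stack of the following data: distinct points $x_1,\dots,x_m\in C$, two $\tG$-torsors $P,P'$, and an isomorphism $P\cong P'$ away from these points, of relative position $\lambda_i$ at $x_i$. It is smooth, and
\begin{equation}\label{Hecke}
\dim H_\ul=\dim\Bun_{\tG}+\sum_{i=1}^m\Bigl(1+\sum_{\alpha>0}\langle\alpha,\lambda_i\rangle\Bigr).
\end{equation}

For a $\tG$-module $E$ put $E_\cap=E_P\cap E_{P'}$. In a suitable trivialization near $x_i$ this is $E(O)\cap t^{\lambda_i}E(O)$. The sheaves $E_\cap$ therefore form a vector bundle on $C\times H_\ul$. Decomposing $V$ into weight spaces, we get
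\begin{equation}\label{degree}
\deg V_\cap=\frac12(\deg V_P+\deg V_{P'})-\frac12\sum_{i=1}^m\sum_\chi|\langle\chi,\lambda_i\rangle|.
\end{equation}

A section $s\in\HH^0(C,V_\cap)$ defines two pairs $y=(P,s)$ and $y'=(P',s)$. Since the $\lambda_i$ are coweights of $G$, the $S$-torsors induced by $P$ and $P'$ are identified over all of $C$. So $\pi(y)=\pi(y')$.

\begin{defn}
$Z_\ul$ is the stack of pairs $(h,s)$, where $h\in H_\ul$ and $s\in\HH^0(C,V_\cap)$, such that $\pi(y)$ is a free quasimap. In particular $Z_\emptyset=\ML$.
\end{defn}

\begin{lem}\label{cover}
The maps $Z_\ul\to\ML\times_{\MD}\ML$ are representable and quasi-finite. For $m=0$ the image is the diagonal. The images for $m>0$ cover exactly its complement.
\end{lem}

\begin{proof}
Two lifts of $b$ are canonically isomorphic over $U_b$, and the induced isomorphism of $S$-torsors extends to $C$. So their relative position at each point of $C$ is a dominant coweight of $G$. A preimage in $Z_\ul$ is a numbering of the points where this coweight is nonzero. If there are no such points, the two lifts are isomorphic.
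\end{proof}

\subsection{The strata $Z_\ul$}

\begin{thm}\label{dimension}
The stack $Z_\ul$ is smooth. Its dimension at a point lying over $(y,y')$ is
\[
\frac12\bigl(\dim_y\ML+\dim_{y'}\ML\bigr)+\sum_{i=1}^m\bigl(1-\Delta(\lambda_i)\bigr).
\]
\end{thm}

\begin{proof}
Let $(h,s)\in Z_\ul$ lie over $b\in\MD$. Let $\NN$ be the cokernel of the map $\tg_\cap\to V_\cap$, $\xi\mapsto\xi s$. The maps \eqref{ev} for $y$ and for $y'$ agree over $U_b$, so they factor through $E_\cap$. Taking $E=\tg$ and $E=V$, we obtain a map $b^*\TT\to\NN$ which is an isomorphism over $U_b$. A generically surjective map of coherent sheaves on $C$ is surjective on $\HH^1$. Since $b$ is free,
\begin{equation}\label{vanishing}
\HH^1(C,\NN(-x))=0\quad\text{for all }x\in C.
\end{equation}
In particular $\HH^1(C,\NN)=0$, so $\HH^1(C,\tg_\cap)\to\HH^1(C,V_\cap)$ is surjective.

Locally on $H_\ul$, represent $R\Gamma(C,V_\cap)$ by a complex of vector bundles $\mathcal E^0\to\mathcal E^1$. Then $Z_\ul$ is open in the zero locus of a section of $\mathcal E^1$ on the total space of $\mathcal E^0$. This section is transversal at $(h,s)$ provided that the map $T_hH_\ul\to\HH^1(C,V_\cap)$, which sends a deformation of $h$ to the obstruction to extending $s$, is surjective.

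Choose $x\notin\{x_1,\dots,x_m\}$ and a section $\xi$ of $\tg_\cap$ on the punctured disc at $x$. Regluing both $P$ and $P'$ at $x$ by $1+\varepsilon\xi$ gives a deformation of $h$ whose obstruction is, up to sign, the class of $\xi s$. The classes of such $\xi$ exhaust $\HH^1(C,\tg_\cap)$, because $C\setminus x$ is affine. This proves transversality.

Hence $Z_\ul$ is smooth of dimension $\dim H_\ul+\chi(C,V_\cap)$. For $m=0$ this gives $\dim_y\ML=\dim\Bun_{\tG}+\chi(C,V_P)$. Now apply \eqref{Hecke}, \eqref{degree} and Riemann--Roch.
\end{proof}

\subsection{Quasimaps with a prescribed singularity}\label{prescribed}

Choose generators $c_1,\dots,c_r:V\to V$ of the module $\Cov(V)$, and put
\[
\sigma(u,w)=w+\sum_{j=1}^ru_jc_j(w),\qquad u\in\AAA^r,\ w\in V.
\]
This map is $G$-equivariant. It descends to a map $\sigma:\AAA^r\times X\to X$ with $\sigma(0,\cdot)=\mathrm{id}$.

In this subsection $z$ is a central cocharacter of $\tG$ with positive weights on $V$. Fix $x_0\in C$ and identify its completed local ring with $O$.

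\begin{lem}\label{spread}
Let $v\in V(O)\cap V^\circ(K)$. Let $P$ be the torsor induced via $z$ from a line bundle $L$ of sufficiently large degree, trivialized on the disc at $x_0$. There is a section $s$ of $V_P$, with germ $v'\in V(O)$ at $x_0$, such that:
\begin{enumerate}
\item[(i)] $b=\pi(P,s)$ is a free quasimap and $U_b\supset C\setminus x_0$;
\item[(ii)] the image $V'$ of $b^*\Cov(V)\to V_P$ satisfies $\HH^1(C,V')=0$;
\item[(iii)] $v'=\sigma(u,v)$ for some $u\in(tO)^r$;
\item[(iv)] the subsets \eqref{Springer} defined by $v$ and by $v'$ coincide.
\end{enumerate}
In particular $F_{p(v)}\cong\pi^{-1}(b)_{\rm red}$ is a projective variety.
\end{lem}

\begin{proof}
The vectors $c_j(v)$ span $V(K)$, so their $O$-span contains $t^NV(O)$ for some $N$. By Nakayama's lemma the same holds for every $v'\equiv v\bmod t^{N+1}$. For such a $v'$ we can therefore write $v'=\sigma(u,v)$ and $v=\sigma(u',v')$ with $u,u'\in(tO)^r$. If $g^{-1}v\in V(O)$, then $g^{-1}v'=\sigma(u,g^{-1}v)\in V(O)$. The converse follows by symmetry. This gives (iii) and (iv).

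The bundle $V_P$ is a direct sum of positive powers of $L$. Take $\deg L$ so large that $\HH^1(C,V_P(-(N+1)x_0-x))=0$ for all $x\in C$. The sections congruent to $v$ modulo $t^{N+1}$ then form a nonempty affine space, which maps onto the fiber of $V_P$ at every $x\ne x_0$. By (A), a general such section takes values in $V^\circ$ on all of $C\setminus x_0$.

For this section $V'$ contains $V_P(-Nx_0)$. Hence $\HH^1(C,V'(-x))=0$ for all $x$, and (ii) follows. The kernel of $b^*\Cov(V)\to V'$ is torsion, and $b^*\TT$ is a quotient of $b^*\Cov(V)$. So $b$ is free.
\end{proof}

\subsection{Smallness}

\begin{proof}[Proof of Main Theorem]
(a) Smoothness is the case $m=0$ of Theorem~\ref{dimension}. Fix $x\in C$. The obstructions to smoothness of the evaluation map $\ML\to[V/\tG]$ at $x$ lie in
\[
\Coker\bigl(\HH^1(C,\tg_P(-x))\to\HH^1(C,V_P(-x))\bigr)=\HH^1(C,\NN(-x)),
\]
which vanishes by \eqref{vanishing}. By (A), the pairs with $s(x)\notin V^\circ$ thus have codimension at least $2$. Letting $x$ vary, we see that $\ML\setminus\MM$ has codimension at least $1$. Proposition~\ref{proper} now gives $\pi(\ML)=\Mbar$.

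(b) Let $Y$, $\Sigma$ and $f$ be as in the definition of smallness. There is nothing to prove if $f=0$. If $f>0$, the part of $Y\times_{\MD}Y$ which lies over $\Sigma$ and off the diagonal has dimension $\dim\Sigma+2f$. By Lemma~\ref{cover} and Theorem~\ref{dimension}, this number is at most $\dim Y+\sum_i(1-\Delta(\lambda_i))$ for some nonempty sequence $\ul$. Both statements follow.

(c) Let $\lambda\neq0$ be dominant. The lattice $V(O)\cap t^\lambda V(O)$ is Zariski dense in $V(K)$, so it contains some $v\in V^\circ(K)$. Then $F_{p(v)}$ contains $1$ and $t^\lambda$. By Lemma~\ref{spread}, the stack $Z_{(\lambda)}$ is nonempty.

Let $W$ be a component of $Z_{(\lambda)}$, lying over components $Y$ and $Y'$ of $\ML$. Its image in $\MD$ does not meet $\MM$, so it is dense in neither $\pi(Y)$ nor $\pi(Y')$. Let $\Sigma$ be a dense locally closed part of this image, over which the fibers of $Y$ and $Y'$ have constant dimensions $f$ and $f'$. Then
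\[
\dim Y+\dim Y'+2(1-\Delta(\lambda))=2\dim W\le(\dim\Sigma+2f)+(\dim\Sigma+2f').
\]
So smallness implies $\Delta(\lambda)>1$, and semismallness implies $\Delta(\lambda)\ge1$.
\end{proof}

\begin{cor}\label{stalks}
Suppose that $\Delta(\lambda)>1$ for all $\lambda\ne0$. Then $IC_{\Mbar}=\pi_*\QQ$, and its stalk at $b$ is $\bigotimes_{x\in C\setminus U_b}\HH^\bullet(F_{b_x},\QQ)$.
\end{cor}

\begin{proof}
Apply the Main Theorem, proper base change and \eqref{fiber}.
\end{proof}

\section{The space of arcs}

In this section $\tG=G\times\Gm$, the cocharacter $z$ is the second factor, and $C=\PP^1$.

\subsection{Finite-dimensional models}

Let $\LX$ be the arc space of $X$, and let $\DD$ be the formal disc. By \cite{GK} and \cite{Dri}, the formal neighborhood of a nondegenerate arc $a$ has the form $\widehat{\LX}_a\cong\widehat B_b\times\DD^\infty$, where $(B,b)$ is a pointed scheme of finite type. Any two such \emph{models} become \'etale locally isomorphic after multiplication by affine spaces \cite[proof of Prop.~1.2]{BNS}. The stalk $IC_{\LX,a}$ is defined as the stalk of $IC_B$ at $b$.

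Let $a=p(v)$ with $v\in V(O)\cap V^\circ(K)$, and choose $L$ and $b$ as in Lemma~\ref{spread}. Let $B$ be the scheme of free quasimaps with the fixed line bundle $L$. Since $\HH^1(\PP^1,\mathcal O)=0$, the map $B\to\MD$ is smooth.

\begin{pro}\label{model}
The pair $(B,b)$ is a model of $\LX$ at $a$.
\end{pro}

\begin{proof}
For $u\in(tO)^r$ the map $\sigma(u,\cdot)$ gives an endomorphism of $k[X][[t]]$ which is the identity modulo $t$. It is therefore an automorphism, and it induces an automorphism of $\LX$. By Lemma~\ref{spread}(iii) we may replace $a$ by the germ $p(v')$ of $b$ at $x_0$.

For a local Artin $k$-algebra $(A,\mathfrak m)$ identify $\DD^\infty(A)$ with $\mathfrak m[[t]]^r$. Define
\[
\Phi:\widehat B_b\times\DD^\infty\to\widehat{\LX}_a,\qquad(\beta,u)\mapsto\sigma(u,\beta_{x_0}).
\]
Here too $\sigma(u,\cdot)$ is invertible, because it is the identity modulo $\mathfrak m$. We claim that $\Phi$ is formally smooth.

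Let $A\to\bar A$ be a small extension with kernel $k\varepsilon$, and let $a_A$ be a lift of $\Phi(\bar\beta,\bar u)$. Lift $\bar u$ to $u$, and put $\gamma=\sigma(u,\cdot)^{-1}(a_A)$. This is a lift of $\bar\beta$ on the disc at $x_0$. On the affine curve $C\setminus x_0$ the section $\bar\beta$ takes values in the smooth variety $X^\circ$ (twisted by $L$), so it has a lift $\beta'$ there. Let $T$ be the corresponding twist of $b^*T_{X^\circ}$, a vector bundle on $C\setminus x_0$. On the punctured disc, $\gamma$ and $\beta'$ differ by $\varepsilon\theta$ for a section $\theta$ of $T$.

The differential $dp$ maps $V'$ onto $T$ over $C\setminus x_0$. At $x_0$ the sheaf $V'$ is generated by the $c_j(v')$. Since $\HH^1(C,V')=0$, we can write
\[
\theta=\theta'+\sum_jw_j\,dp(c_j(v')),\qquad\theta'\in\Gamma(C\setminus x_0,T),\quad w_j\in O.
\]
Replace $\beta'$ by $\beta'+\varepsilon\theta'$ and $u$ by $u+\varepsilon w$. Now $\beta'$ and $\gamma$ agree on the punctured disc. As $X$ is affine, they glue to a lift $\beta$ of $\bar\beta$, and $\Phi(\beta,u)=a_A$. This proves the claim.

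Choose functions $f_i$, $i\in J$, on the source of $\Phi$ whose differentials form a basis of the cokernel of the cotangent map of $\Phi$. The set $J$ is at most countable. The map $(\Phi,f)$ to $\widehat{\LX}_a\times\DD^J$ is formally smooth and bijective on tangent spaces. By induction on the length of $A$ it is an isomorphism. Finally $\widehat{\LX}_a\times\DD^J\cong\widehat{\LX}_a$, since $\widehat{\LX}_a$ already has a factor $\DD^\infty$.
\end{proof}

\subsection{The stalks of $IC$}

Consider the lifting condition
\begin{itemize}
\item[(L)] every nondegenerate arc of $X$ lies in $p(V(O))$.
\end{itemize}

\begin{thm}\label{arcs}
Suppose that $\Delta(\lambda)>1$ for all $\lambda\ne0$, and let $a$ be a nondegenerate arc. Then $\HH^\bullet(F_a,\QQ)$ is a direct summand of $IC_{\LX,a}$. If {\rm (L)} holds, then
\[
IC_{\LX,a}\cong\HH^\bullet(F_a,\QQ).
\]
For $k=\CC$ this is an isomorphism of graded mixed Hodge structures.
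\end{thm}

\begin{proof}
If $a\notin p(V(O))$, then $F_a$ is empty and (L) fails, so there is nothing to prove. Otherwise Proposition~\ref{model} identifies $IC_{\LX,a}$ with the stalk of $IC_{\MD}$ at $b$. Being the closure of an open substack, $\Mbar$ is a union of irreducible components of $\MD$. So $IC_{\Mbar}$ is a direct summand of $IC_{\MD}$. Its stalk at $b$ is $\HH^\bullet(F_a,\QQ)$, by Corollary~\ref{stalks} and Lemma~\ref{spread}. Under (L) the map $\pi$ is surjective by \eqref{fiber}, and $\MD$ has no other components.
\end{proof}

Over a finite field, the trace of Frobenius on the stalks is the \emph{$IC$ function} of \cite{BNS}.

\begin{cor}\label{function}
Let $G$, $V$ and $X^\circ$ be defined over $\FF_q$, with $G$ split. Suppose that over $\overline\FF_q$ conditions {\rm (A)} and {\rm (L)} hold, and that $\Delta(\lambda)>1$ for all $\lambda\ne0$. Put $O_q=\FF_q[[t]]$ and $K_q=\FF_q((t))$, and give $G(O_q)$ volume $1$. Then for $v\in V(O_q)\cap V^\circ(K_q)$
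\[
IC_{\LX}(p(v))=\int_{G(K_q)}\mathbf 1_{V(O_q)}(g^{-1}v)\,dg .
\]
\end{cor}

\begin{proof}
The sections allowed in Lemma~\ref{spread} include a nonempty open subset of an affine space over $\FF_q$. This subset has a point over $\FF_{q^n}$ for all large $n$, and all the constructions above are then defined over $\FF_{q^n}$. So for large $n$ the trace of the $n$-th power of Frobenius on $IC_{\LX,p(v)}$ is $\#F_{p(v)}(\FF_{q^n})$. Both sides are finite sums $\sum\pm\gamma_i^n$ with $\gamma_i\ne0$, so they agree for $n=1$ as well. The integral equals $\#F_{p(v)}(\FF_q)$.
\end{proof}

\begin{remark}
Suppose also that $G$ acts trivially on $\det V$. Integrate over $v$ and use the Cartan decomposition. This gives
\[
\int_{V(O_q)}IC_{\LX}(p(v))\,dv=\frac1{P_0(q^{-1})}\sum_{\lambda\text{ dominant}}q^{-\Delta(\lambda)}P_\lambda(q^{-1}),
\]
where $V(O_q)$ has volume $1$, and $P_\lambda$ is the Hilbert series of the invariants of the stabilizer of $\lambda$ in the Weyl group, acting on the complex Cartan subalgebra. The sum is the monopole formula for the Hilbert series of the Coulomb branch \cite{CHZ}, \cite{BFN}.
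\end{remark}

\section{Moduli spaces of quiver representations}

\subsection{The function $\Delta$ of a quiver}

Let $\Gamma$ be a quiver with vertex set $I$, and let $d=(d_i)$ be a dimension vector with all $d_i>0$. Put $|d|=\sum d_i$. Let $V$ be the space of representations of dimension $d$, let $G=\prod GL(d_i)/\Gm$, and let $V^\circ$ be the set of simple representations. It is well known that $V^\circ$ is a $G$-torsor over an open subset $X^\circ$ of $X=X(\Gamma,d)=V\git G$, and that $V^\circ=p^{-1}(X^\circ)$. We use the symmetrized Euler form
\[
(e,f)=2\sum_ie_if_i-\sum_{i\to j}(e_if_j+f_ie_j).
\]

A coweight $\lambda$ is given by a $\ZZ$-grading of the spaces $k^{d_i}$. Let $e^c$ be the dimension vector of the part of degree $>c$. The distance between two integers is the number of $c\in\ZZ$ such that exactly one of them is $>c$. Therefore
\begin{equation}\label{cuts}
\Delta(\lambda)=-\frac12\sum_{c\in\ZZ}(e^c,d-e^c).
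\end{equation}

Let $\ell_i$ be the number of loops at $i$. Let $\mathrm{in}_i$ (resp.\ $\mathrm{out}_i$) be the sum of $d_j$ over the arrows $j\to i$ (resp.\ $i\to j$) with $j\ne i$. Consider the following conditions.
\begin{itemize}
\item[(Q1)] If $\ell_i=0$, then $\mathrm{in}_i>d_i$ and $\mathrm{out}_i>d_i$.
\item[(Q2)] If $\ell_i=1$ and $d_i\ge2$, then $\mathrm{in}_i\ge2$ and $\mathrm{out}_i\ge2$.
\item[(Q3)] For each nonempty $J\subsetneq I$, the sum of $d_id_j$ over the arrows $i\to j$ with $i\in J$ and $j\notin J$ is at least $2$.
\item[(Q4)] $(\Gamma,d)$ is not a single vertex of dimension $2$ with two loops.
\end{itemize}

\begin{lem}\label{inequality}
Under {\rm (Q1)--(Q4)} we have $(e,d-e)\le-3$ whenever $0\le e\le d$ and $e\neq0,d$. Hence $\Delta(\lambda)>1$ for all $\lambda\ne0$.
\end{lem}

\begin{proof}
Put $f=d-e$, $x_i=e_i/d_i$ and $\kappa_i=\mathrm{in}_i+\mathrm{out}_i+2(\ell_i-1)d_i$. We use the identity, familiar from Kac's study of the fundamental region,
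\begin{equation}\label{identity}
-(e,f)=\sum_i\kappa_i\frac{e_if_i}{d_i}+\sum_{i\to j}d_id_j(x_i-x_j)^2 .
\end{equation}
It follows from $x(1-y)+y(1-x)=x(1-x)+y(1-y)+(x-y)^2$.

Call $i$ \emph{split} if $0<e_i<d_i$. Only split vertices contribute to the first sum. For them $e_if_i/d_i\ge1/2$. Moreover, by (Q1) and (Q2), they satisfy $\kappa_i\ge2$ if $\ell_i=0$ and $\kappa_i\ge4$ if $\ell_i>0$. By (Q3) the quiver is connected, so the second sum vanishes only if all $x_i$ are equal. Suppose that $-(e,f)\le2$.

If no vertex is split, the second sum is at least $4$, by (Q3) applied to the support of $e$ and to its complement.

If a split vertex has a loop, it contributes at least $2$. So it is the only split vertex and the second sum vanishes. Thus it is the only vertex, and $-(e,f)=2(\ell_i-1)e_if_i$. By (Q2) we have $\ell_i\ge2$. Hence $\ell_i=2$ and $d_i=2$, contrary to (Q4).

If there is exactly one split vertex $i$ and it has no loop, then $|x_i-x_j|\ge1/d_i$ for all $j\ne i$. The second sum is then at least $(\mathrm{in}_i+\mathrm{out}_i)/d_i>2$.

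If there are several split vertices, each contributes at least $1$. So there are exactly two, both have $d_i=\kappa_i=2$, and the second sum vanishes. Hence there are no other vertices. Then $\mathrm{in}_i$ and $\mathrm{out}_i$ are even and greater than $2$, so $\kappa_i\ge4$.

Each case is contradictory. The last assertion follows from \eqref{cuts}, since for $\lambda\ne0$ some $e^c$ differs from $0$ and $d$.
\end{proof}

An \emph{invariant lattice} in a representation of $\Gamma$ over $K$ is a collection of $O$-lattices $\Lambda_i\subset K^{d_i}$ preserved by the arrows. For $a=p(v)$, the variety $F_a$ consists of the invariant lattices in $v$, up to simultaneous multiplication by powers of $t$.

\begin{thm}\label{quiver}
Suppose that the non-simple representations have codimension at least $2$ in $V$. Then $\pi$ is small, {\rm (L)} holds, and $X^\circ$ is the smooth locus of $X$. For every arc $a$ not contained in the singular locus,
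\[
IC_{\LX,a}\cong\HH^\bullet(F_a,\QQ).
\]
\end{thm}

\begin{proof}
We may assume that $|d|>1$. Condition (A) holds by hypothesis. If one of (Q1)--(Q4) failed, then, up to reversing all arrows, the corresponding locus below would consist of non-simple representations and have codimension at most $1$:
\begin{itemize}
\item for (Q1), the arrows entering $i$ are not jointly surjective;
\item for (Q2), the images of the other arrows entering $i$ do not generate $k^{d_i}$ under the loop;
\item for (Q3), all arrows leaving $J$ vanish;
\item for (Q4), the commutator of the two loops has determinant $0$.
\end{itemize}
So Lemma~\ref{inequality} applies, and $\pi$ is small.

Let $v\in V^\circ(K)$ and $p(v)\in X(O)$. Let $R\subset\End(\bigoplus K^{d_i})$ be the $O$-algebra generated by the vertex idempotents and the arrows. As $v$ is absolutely simple, $R$ contains a $K$-basis of the matrix algebra. All elements of $R$ have trace in $O$, so $R$ lies in the $O$-span of the dual basis for the trace form. Hence $R$ is a finite $O$-module, and $R\cdot\bigoplus O^{d_i}$ is an invariant lattice. This proves (L). Theorem~\ref{arcs} now gives the stalks at all nondegenerate arcs.

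It remains to see that every $x\in X\setminus X^\circ$ is singular. The semisimple representation $w$ over $x$ is fixed by a coweight $\lambda\ne0$. Choose $v\in V^\circ(K)$ congruent to $w$ modulo a high power of $t$. The projective variety $F_{p(v)}$ contains the two points $1$ and $t^\lambda$, so its cohomology has dimension greater than $1$. But the $IC$ stalk at an arc centered at a smooth point is one-dimensional.
\end{proof}

\subsection{Arbitrary quivers}

From now on $k=\CC$. Call $X(\Gamma,d)$ \emph{basic} if $(\Gamma,d)$ satisfies the hypothesis of Theorem~\ref{quiver}. Affine spaces are basic: take one vertex of dimension $1$ with several loops.

We will use three known facts.
\begin{enumerate}
\item \cite[Th.~4]{LP}. Let $\Gamma$ be strongly connected and not an oriented cycle. If $\min(\mathrm{in}_i,\mathrm{out}_i)+\ell_id_i\ge d_i$ for all $i$, then simple representations of dimension $d$ exist. Whenever simple representations of dimension $e$ exist, they depend on $\delta(e)=1-\frac12(e,e)$ parameters.
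\item \cite[\S3]{Boc}. Suppose that $\ell_i=0$ and $\min(\mathrm{in}_i,\mathrm{out}_i)\le d_i$, or that $\ell_i=1$, $d_i\ge2$ and $\min(\mathrm{in}_i,\mathrm{out}_i)=1$. Then $X(\Gamma,d)$ is the product of an affine space and $X(\Gamma',d|_{I\setminus i})$, for a quiver $\Gamma'$ with vertex set $I\setminus i$. These are the reductions $\mathcal R_I$, and $\mathcal R_{III}$ followed by $\mathcal R_I$.
\item \cite{Kin}, \cite{AL}. Let $N=\bigoplus N_j^{m_j}$ be a $\theta$-polystable representation, with the $N_j$ stable and distinct. By Luna's slice theorem, the moduli space of $\theta$-semistable representations is \'etale locally at $N$ isomorphic to $\Ext^1(N,N)\git\Aut N=X(\Gamma',m)$, where $\Gamma'$ is the Ext quiver of the $N_j$.
\end{enumerate}

\begin{thm}\label{allquivers}
For every quiver, dimension vector and stability parameter, the moduli space of semistable representations is \'etale locally isomorphic, at each point, to a product $\prod X_j$ of basic quotients. Let $a$ be an arc centered at this point and not contained in the singular locus, and let $a_j$ be its components in the $X_j$. Then the $IC$ stalk of the arc space at $a$ is
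\[
\bigotimes_j\HH^\bullet(F_{a_j},\QQ).
\]
\end{thm}

\begin{proof}
The second statement follows from the first and Theorem~\ref{quiver}, because \'etale maps preserve formal neighborhoods of arcs, and a product of models is a model. By (3) it suffices to prove the first statement for $X=X(\Gamma,d)$. We use induction on $|d|$. The case $|d|=1$ is clear, so let $|d|>1$.

The variety $X$ is the product of the quotients attached to the strongly connected components of $\Gamma$. So we may assume that $\Gamma$ is strongly connected. If $\Gamma$ is one vertex with one loop, or if (Q4) fails, then $X$ is an affine space. Otherwise, if (Q1) or (Q2) fails, we apply (2) and induction.

Suppose that (Q3) fails for $J$. Then exactly one arrow $h:i\to j$ leaves $J$, and $d_i=d_j=1$. Consider the subgroup $\Gm$ which rescales the spaces at the vertices of $J$. Its invariants are freely generated by the entries of the arrows that neither leave nor enter $J$, and by the products of $h$ with the entries of the arrows entering $J$. Setting $h=1$ therefore identifies $X$ with the quotient for the quiver in which $h$ is contracted. This lowers $|d|$.

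Now assume (Q1)--(Q4). By (1), simple representations exist and $\dim X=\delta(d)$. Consider the non-simple semisimple representations whose simple summands have dimensions $e^j$ and multiplicities $m_j$. They depend on at most $\sum\delta(e^j)$ parameters. Since $\sum m_j\ge2$, Lemma~\ref{inequality} gives
\begin{align*}
2\delta(d)-2&=-\sum_jm_j\bigl((e^j,d-e^j)+(e^j,e^j)\bigr)\\
&\ge\sum_jm_j\bigl(2\delta(e^j)+1\bigr)\ge2\sum_j\delta(e^j)+2 .
\end{align*}
So $X\setminus X^\circ$ has codimension at least $2$ in $X$.

If $V\setminus V^\circ$ contains no divisor, then $X$ is basic. Otherwise let $c$ be the equation of a divisorial component. It is a semi-invariant of some weight $\theta$. We have $\theta\ne0$, for otherwise $c$ would cut out a divisor in $X$ disjoint from $X^\circ$. The open set $V_c=\{c\ne0\}$ contains $V^\circ$. An invariant function on $V_c$ thus descends to $X^\circ$, and it extends to $X$ by normality. Hence $X=V_c\git G$ is open in the moduli space of $\theta$-semistable representations.

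By (3), $X$ is \'etale locally isomorphic at each point to some $X(\Gamma',m)$, where $m$ records the multiplicities of the summands of a $\theta$-polystable representation of dimension $d$. The weight $\theta\neq0$ vanishes on the dimension vector of every summand, so the summands are not all one-dimensional. Thus $|m|<|d|$, and induction applies.
\end{proof}

\subsection{Applications}\label{applications}

We first return to projective targets. Let $d$ be indivisible. Take $\tG=\prod GL(d_i)/\Gm$ and $G=\prod SL(d_i)$, and let $V^\circ$ be the $\theta$-stable locus. We assume that its complement has codimension at least $2$. Then $M$ is the moduli space of $\theta$-stable representations.

\begin{cor}\label{projective}
Suppose that $(e,d-e)\le-2$ whenever $0\le e\le d$ and $e\ne0,d$. Then Laumon's resolution for the target $M$ is small, for curves of every genus.
\end{cor}

\begin{proof}
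A nonzero coweight of $\prod SL(d_i)$ has both positive and negative entries. So $e^0$ and $e^{-1}$ both differ from $0$ and $d$, and \eqref{cuts} gives $\Delta(\lambda)\ge2$.
\end{proof}

For example, let $M$ be the variety of flags of dimensions $0=d_0<d_1<\dots<d_r=n$. Its quiver is the chain $1\to\dots\to r-1$, followed by $n$ arrows to a vertex of dimension $1$. Replacing $e$ by $d-e$ if necessary, assume that $e$ vanishes at the last vertex. With $e_0=e_r=0$ we get
\[
-(e,d-e)=\sum_{i=1}^{r-1}e_i(d_{i+1}-2d_i+d_{i-1})+\sum_{i=0}^{r-1}(e_i-e_{i+1})^2 .
\]
This is at least $2$ if the steps $d_{i+1}-d_i$ are nondecreasing. The Lie algebra $\mathfrak{gl}_n$ gives global sections of $\TT$ which generate it over $M$, so all quasimaps from $\PP^1$ are free. For complete flags we recover the theorem of \cite{Kuz}. For the Grassmannian of $m$-planes in $\CC^n$, $2\le m<n$, we have $\Delta(1,0,\dots,0,-1)=n-2m+2$. So there $\pi$ is small exactly when $2m\le n$.

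\begin{cor}
Let $G$ be simple. Up to isomorphism, only finitely many representations $V$ with $V^G=0$ satisfy {\rm (A)} and have a Laumon resolution which is not small.
\end{cor}

\begin{proof}
There is $\epsilon>0$ such that $\langle\omega,\lambda\rangle\ge\epsilon\langle2\rho,\lambda\rangle$ for all fundamental weights $\omega$ and dominant $\lambda$. Write the sum of the highest weights of the irreducible summands of $V$ as a sum of $n$ fundamental weights. The weights of $V$ add up to zero, so the first term of \eqref{Delta} is the sum of the positive numbers $\langle\chi,\lambda\rangle$. Hence $\Delta(\lambda)\ge(n\epsilon-1)\langle2\rho,\lambda\rangle$. For $\lambda\neq0$ this exceeds $1$ once $n>2/\epsilon$. Only finitely many $V$ have $n\le2/\epsilon$.
\end{proof}

\begin{cor}
Let $X$ be the moduli space of semistable bundles of rank $n$ and any degree on a curve $C'$ of genus $g\ge2$, where $(g,n)\ne(2,2)$. Let $a$ be an arc whose generic point is a stable bundle $E$ on $C'_K$. Then $IC_{\LX,a}$ is the cohomology of a projective variety whose points are the semistable extensions of $E$ to $C'_O$, up to multiplication by powers of $t$.
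\end{cor}

\begin{proof}
Let $E_0$ be the polystable bundle at the center of $a$. By Luna's slice theorem, the map from the stack of semistable bundles to $X$ is, \'etale locally on $X$, the map from $[\Ext^1(E_0,E_0)/\Aut E_0]$ to its affine quotient (see \cite{Las}). The Euler form of the Ext quiver is $\chi(e,f)=-(g-1)\operatorname{rk}(e)\operatorname{rk}(f)$. The representations having a proper nonzero subrepresentation of dimension $e$ have codimension at least $-\chi(e,d-e)\ge2$. Now apply Theorem~\ref{quiver}, recalling that $F_a$ parametrizes the lifts of $a$ to the stack with scalar automorphisms removed.
\end{proof}

In the excluded case $(g,n)=(2,2)$ the moduli space is smooth.

\begin{cor}
For every projective variety $W$ there are a basic quiver quotient $X$ and a nondegenerate arc $a$ such that the graded mixed Hodge structure $\HH^\bullet(W,\QQ)$ is a direct summand of $IC_{\LX,a}$. In particular these stalks need not be pure, even, or of Tate type.
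\end{cor}

\begin{proof}
By \cite{Rei}, $W$ is the Grassmannian $\Gr_e(N)$ of subrepresentations of dimension $e$ in a representation $N$ of some quiver. Add a vertex $\infty$ of dimension $1$. For every old vertex $i$ add $n$ arrows $\infty\to i$ and $n$ arrows $i\to\infty$, where $n>\max\dim N_i$. A representation of the new quiver is simple if all the resulting maps $\CC^n\to N_i$ are surjective and all the maps $N_i\to\CC^n$ are injective. So the quotient is basic.

Define $v\in V(O)$ as follows. The old arrows act as in $N$. The maps $\CC^n\to N_i$ are constant surjections. The maps $N_i\to\CC^n$ are constant injections multiplied by $t$. Normalize an invariant lattice by $\Lambda_\infty=O$. The new arrows impose the conditions $N_i\otimes O\subset\Lambda_i\subset t^{-1}N_i\otimes O$. The old ones say that the quotients $\Lambda_i/(N_i\otimes O)$ form a subrepresentation of $N$. Hence $F_{p(v)}=\bigsqcup_e\Gr_e(N)$, and Theorem~\ref{quiver} applies.
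\end{proof}

\end{document}
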